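\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Green's function with lower order terms]{A short construction of Green's function for elliptic equations with lower order terms in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mourgoglou's theorem on the Green's function of $Lu=-\divv(A\nabla u+bu)-c\cdot\nabla u-du$ in an open set $\om\subset\R^n$, $n\ge3$. Here $-\divv c+d\le0$, and either $b+c\in L^{n,q}$ with $n\le q<\infty$, or $|b+c|^2$ is in a Stummel--Kato class. No smallness or coercivity is assumed. The whole theorem, including the scale invariant pointwise bound and the symmetry relation, is deduced from an energy estimate and an estimate for truncations. The pointwise bound is obtained under a condition implied both by the Carleson--Dini condition and by $b+c\in L^{n,1}$.
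\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\om\subset\R^n$, $n\ge3$, be an open set of finite or infinite measure, and let
\begin{equation}\label{op}
Lu=-\divv(A\nabla u+bu)-c\cdot\nabla u-du .
\end{equation}
The coefficients are real and measurable, and for some $0<\lambda\le\Lambda$,
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad\text{for all }\xi\in\R^n,\text{ a.e. in }\om .
\end{equation}
We always assume that $|b|$, $|c|$ and $|d|^{1/2}$ are form bounded. This holds if $b,c\in L^{n,\infty}(\om)$ and $d\in L^{n/2,\infty}(\om)$, or if $|b|^2,|c|^2,|d|\in\mathcal K'(\om)$; see \S\ref{ss:kato} for the definitions. We also impose the negativity condition
\begin{equation}\label{neg}
\int_\om(d\varphi+c\cdot\nabla\varphi)\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(\om),
\end{equation}
and we ask that $\beta:=b+c$ satisfy one of the following:
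\begin{enumerate}
\item[(L)] $\beta\in L^{n,q}(\om)$ for some $q\in[n,\infty)$;
\item[(K)] $\vartheta(|\beta|^2):=\sup_{x\in\R^n}\int_\om|\beta(z)|^2|x-z|^{2-n}\,dz<\infty$.
\end{enumerate}
Condition (K) includes the case $|\beta|^2\in\mathcal K'(\om)$. By \emph{the data} we mean $n,\lambda,\Lambda$ together with $q$ and $\|\beta\|_{L^{n,q}}$ in case (L), or with $\vartheta(|\beta|^2)$ in case (K).

Our aim is a short proof of \cite[Theorem 6.1]{Mo}, which appears below as Theorem \ref{main}. It provides a Green's function for $L$ with scale invariant energy and weak type bounds. Under a Dini-type condition on $\beta$, it also gives the bound $G(x,y)\le C|x-y|^{2-n}$, a Green's function for the adjoint $L^t$, and the symmetry relation. Two assertions of \cite[Theorem 6.1]{Mo} need a qualification in order to be true; see Remark \ref{compare}. Along the way we solve the Dirichlet problem for $L$ and $L^t$. We do not revisit the local regularity theory of \cite{Mo}, since our proof does not need it.

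Without lower order terms, Green's functions were constructed in \cite{LSW,GW,HK}. Kim and Sakellaris \cite{KS} treated large critical coefficients in domains of finite measure, and showed that $\beta\in L^n$ is not enough for the pointwise bound. Scale invariant estimates were found independently by Mourgoglou \cite{Mo} and Sakellaris \cite{Sak}. The proof in \cite{Mo} passes through refined Caccioppoli inequalities, a Moser iteration with Dini moduli, the weak Harnack inequality, continuity of solutions and a mollification of the coefficients. The proof in \cite{Sak}, for $\beta\in L^{n,1}$, uses decreasing rearrangements, Gronwall's inequality, and approximation of the coefficients and of the domain.

Our argument has four steps.
\begin{enumerate}
\item One test function, a weighted sum of layers of $u$ for which the estimate telescopes, gives the energy estimate, the maximum principle and a bound for the truncations of $u$.
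\item These imply all the integral bounds for $G$.
\item The truncation bound for $L^t$ follows by splitting into layers again, this time measuring $\beta$ in a norm centered at the pole.
\item The pointwise bound comes from pairing the Green's functions of $L$ and $L^t$ on an annulus, by H\"older's inequality.
\end{enumerate}
These steps occupy Sections \ref{s:dir} and \ref{s:green}, and use no De Giorgi--Nash--Moser theory. They prove the theorem in case (L). They also prove it for $|\beta|^2\in\mathcal K'(\om)$, with constants that involve the $L^1$ norm and the Stummel--Kato modulus of $|\beta|^2$, as does the number of pieces in the splitting of \cite[\S2.7]{Mo}. The statement in \cite{Mo} lists only $\vartheta(|\beta|^2)$. Section \ref{s:kato} is there to obtain this sharper dependence.

\medskip
\noindent{\bf Related results.} Splitting a function along its levels so that the drift is small on each layer is due to Bottaro and Marina \cite{BM}. It was adapted to the Stummel--Kato class by Vitanza and Zamboni (see \cite[\S2.7]{Mo}), and it is the basic tool of \cite{Mo}. For noncoercive equations with measure data see \cite{BMMP,GM}; step (3) is a variant of the use of this splitting for $L^{n,1}$ drifts in \cite{BMMP}. The passage from truncations to weak type bounds is that of \cite{B6}, and the approximate Green's functions are those of \cite{GW,HK}. Section \ref{s:kato} combines four known devices: logarithmic test functions as in \cite[Theorem 8.16]{GT}, Landis's derivation of Harnack's inequality from a growth lemma \cite{La}, the 3G inequality of potential theory (see e.g.\ \cite{Ha}), and the Grigor'yan--Hansen lower bound for perturbed Green's functions \cite{GH}. We prove the versions we need. Form bounded drifts with a condition on their divergence are studied in \cite{Har,MP}.

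\section{Preliminaries}

Unless we say otherwise, $C$ denotes a constant depending only on the data. Functions and lower order coefficients are extended by zero outside $\om$. We put $T_ks=\max(-k,\min(s,k))$ for $0\le k\le\infty$, $2^*=\frac{2n}{n-2}$ and $2_*=\frac{2n}{n+2}$. A \emph{cutoff} is a smooth function on $\R^n$ that is constant outside a compact set.

\subsection{Sobolev space}
Let $Y=Y^{1,2}_0(\om)$ be the completion of $C_c^\infty(\om)$ in the norm $\|\nabla u\|_2$, and let $\|\cdot\|_*$ be the norm of $Y^*$. By Sobolev's inequality, $Y\subset L^{2^*}$ and $L^{2_*}\subset Y^*$. We write $\|u\|_{Y^{1,2}(E)}=\|u\|_{L^{2^*}(E)}+\|\nabla u\|_{L^2(E)}$.

We use the following standard facts. The space $Y$ is preserved by multiplication by cutoffs and by composition with Lipschitz functions vanishing at $0$. The gradient of a Sobolev function vanishes a.e.\ on each level set. Non-negative elements of $Y$ are limits of non-negative test functions. If $w\in Y_0^{1,2}(\R^n)$ and $0\le w\le u\in Y$, then $w\in Y$.

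\subsection{Stummel--Kato class and Lorentz spaces}\label{ss:kato}
Set
\[
\vartheta(V,r)=\sup_{x\in\R^n}\int_{B_r(x)}\frac{|V(z)|}{|x-z|^{n-2}}\,dz,\qquad \vartheta(V)=\vartheta(V,\infty).
\]
The class $\mathcal K'(\om)$ consists of the $V\in L^1(\om)$ with $\vartheta(V)<\infty$ and $\vartheta(V,r)\to0$ as $r\to0$. The Lorentz quasi-norm is given by $\|h\|_{L^{p,q}}^q=p\int_0^\infty t^{q-1}|\{|h|>t\}|^{q/p}\,dt$.

Let $[h]$ be the least constant such that $\|hu\|_2\le[h]\,\|\nabla u\|_2$ for all $u\in Y_0^{1,2}(\R^n)$. We call $h$ \emph{form bounded} if $[h]<\infty$. We recall the classical inequalities
\begin{equation}\label{fb}
[h]\le C_n\|h\|_{L^{n,\infty}},\qquad [h]^2\le C_n\vartheta(|h|^2).
\end{equation}
The first follows from H\"older's inequality and the embedding $Y_0^{1,2}(\R^n)\subset L^{2^*,2}$. The second is Schur's test for the kernel $|h(x)||x-z|^{2-n}|h(z)|$. In particular $[\beta]\le C$.

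\subsection{A Dini-type condition}
For $y\in\om$, let $U_j=\{2^j\le|x-y|<2^{j+1}\}$ and
\[
\nu_y(E)=\sum_{j\in\mathbb Z}2^{j(1-n/2)}\|\beta\|_{L^2(E\cap U_j)},\qquad D=\sup_{y\in\om}\nu_y(\om).
\]
Our hypothesis for the pointwise bound will be $D<\infty$.

\begin{lemma}\label{dini}
We have $D\le C_n\|\beta\|_{L^{n,1}}$. Also, if $\theta(r):=\vartheta(|\beta|^2,r)$ is finite and
\begin{equation}\label{cd}
\int_0^r\theta(t)\,\frac{dt}t\le C_0\,\theta(r)\qquad\text{for }0<r<\diam\om,
\end{equation}
then $D\le C(n,C_0)[\beta]$.
\end{lemma}

\begin{proof}
As a function of $\beta$, $\nu_y(\om)$ is a norm. Its value at $\one_E$ is at most $\sum_j2^{j(1-n/2)}\min(|E|,C_n2^{jn})^{1/2}\le C_n|E|^{1/n}$. The first claim follows by writing $|\beta|=\int_0^\infty\one_{\{|\beta|>t\}}\,dt$.

Now assume \eqref{cd} and put $\delta=e^{-2C_0}$. Since $\theta$ is non-decreasing, $\theta(\delta r)\le\theta(r)/2$ for $r<\diam\om$. Form boundedness gives $\int_{B_r}|\beta|^2\le C_n[\beta]^2r^{n-2}$, so $\theta(r)\le\theta(\delta r)+C_n\delta^{2-n}[\beta]^2$. Hence, for some $\alpha=\alpha(C_0)>0$,
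\begin{equation}\label{decay}
\theta(t)\le C(n,C_0)\,(t/r)^\alpha[\beta]^2,\qquad 0<t\le r<\diam\om .
\end{equation}
The $j$th term of $\nu_y(\om)$ is at most $C_n\min(\theta(2^{j+1})^{1/2},[\beta])$, and it vanishes if $2^j>\diam\om$. Summing a geometric series finishes the proof.
\end{proof}

The hypothesis $|\beta|^2\in\mathcal K_{\rm Dini}(\om)$ of \cite{Mo} is \eqref{cd} for all $r>0$. If $\om$ is unbounded, letting $r\to\infty$ in \eqref{decay} shows that it forces $\beta=0$. This is one reason for working with the weaker condition $D<\infty$.

\subsection{The bilinear form}
The form of $L$ is $\LL=\MM+\mu$, where
\[
\MM(u,v)=\int(A\nabla u+\beta u)\cdot\nabla v,\qquad \mu(u,v)=-\int\big(c\cdot\nabla(uv)+d\,uv\big).
\]
Both are bounded on $Y\times Y$. The form $\mu$ depends only on the product $uv$, so \eqref{neg} and density give
\begin{equation}\label{mu}
\mu(u,v)=\mu(|u|,|v|)\ge0\qquad\text{whenever }uv\ge0 .
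\end{equation}
The adjoint $L^t$ has the form $\LL^t(u,v)=\LL(v,u)$. The operator $M$ associated with $\MM$ is of the type \eqref{op}, with the same data as $L$, and $M^tv=-\divv(A^T\nabla v)+\beta\cdot\nabla v$. Inequalities between functionals are tested on non-negative functions. By \eqref{mu}, if $0\le w\in Y$, then $Mw\le Lw$ and $M^tw\le L^tw$. Moreover, for $u\in Y$,
\begin{equation}\label{gard}
\lambda\|\nabla u\|_2^2\le\LL(u,u)+\|\beta u\|_2\|\nabla u\|_2 .
\end{equation}

If $\eta$ is a cutoff and $w,\phi\in Y$, the product rule gives
\[
R_\eta(w,\phi):=\LL(\eta w,\phi)-\LL(w,\eta\phi)=\int wA\nabla\eta\cdot\nabla\phi-\phi\,(A\nabla w+\beta w)\cdot\nabla\eta .
\]
Since $\|\phi\|_{2^*}+\|\beta\phi\|_2\le C\|\nabla\phi\|_2$, it follows that
\begin{equation}\label{comm}
|R_\eta(w,\phi)|\le C\big(\|w\nabla\eta\|_2+\||\nabla w||\nabla\eta|\|_{2_*}\big)\|\nabla\phi\|_2 .
\end{equation}
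The same bound holds for $\MM$ and $\MM^t$; for the adjoint, replace $(A,\beta)$ by $(A^T,-\beta)$ in the formula.

\begin{lemma}\label{plus}
If $v\in W^{1,2}_{\rm loc}(\om)$, $v^+\in Y$, $0\le f\in L^{2_*}$ and $M^tv\le f$, then $M^tv^+\le f$.
\end{lemma}

\begin{proof}
Test with $\phi\min(v^+/\ve,1)$, where $0\le\phi\in C_c^\infty(\om)$. Drop the non-negative term $\ve^{-1}\int_{\{0<v<\ve\}}\phi A\nabla v\cdot\nabla v$, and let $\ve\to0$.
\end{proof}

\subsection{The splitting lemma}

\begin{lemma}\label{split}
Let $\sigma$ be a monotone function of measurable subsets of $\om$, with $\sigma(\emptyset)=0$, which is continuous along increasing sequences of sets. Call $E$ \emph{large} if $\sigma(E)>\ve$, and suppose that $\om$ does not contain $N$ disjoint large sets. Then for each measurable $w\ge0$ there are $0=t_0\le t_1\le\dots\le t_N=\infty$ such that no set $\{t_{j-1}<w<t_j\}$ is large.
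\end{lemma}

\begin{proof}
For $j\ge1$, let $t_j$ be the supremum of the $t\ge0$ for which $\{0<w<t\}$ does not contain $j$ disjoint large sets. Then $t_N=\infty$. If $\{t_{j-1}<w<t_j\}$ were large, so would be $\{s<w<t\}$ for some $t_{j-1}<s<t<t_j$. Since $\{0<w<s\}$ contains $j-1$ disjoint large sets, $\{0<w<t\}$ would contain $j$ of them. This contradicts $t<t_j$.
\end{proof}

\section{Dirichlet problem and estimates for truncations}\label{s:dir}

\subsection{Dirichlet problem}

\begin{proposition}\label{basic}
There is $K\ge1$, depending only on the data, such that:
\begin{enumerate}
\item[(i)] $L,L^t:Y\to Y^*$ are invertible, and their inverses have norm at most $K$;
\item[(ii)] both inverses map non-negative functionals to non-negative functions;
\item[(iii)] if $0\le f\in L^1\cap L^{2_*}$ and $u=L^{-1}f$, then $\lambda\|\nabla T_ku\|_2^2\le Kk\|f\|_1$ for all $k>0$.
\end{enumerate}
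\end{proposition}

\begin{proof}[Proof in case {\rm(L)}]
Take $\sigma(E)=[\beta\one_E]$ and $\ve=\lambda/2$. By \eqref{fb}, $\sigma(E)\le C\|\beta\one_E\|_{L^{n,q}}$. Distribution functions add over disjoint sets and $q\ge n$, so $\sum_i\sigma(E_i)^q\le C\|\beta\|^q_{L^{n,q}}$ for disjoint $E_i$. Thus Lemma \ref{split} applies, with $N$ depending only on the data.

Let $u\in Y$ and $0<k\le\infty$. Take the levels $t_j$ for $w=|u|$, and replace each by $\min(t_j,k)$. Put
\[
\om_j=\{t_{j-1}<|u|<t_j\},\qquad u_j=T_{t_j}u-T_{t_{j-1}}u,\qquad e_j=\|\nabla T_{t_j}u\|_2^2 .
\]
Then $uu_j\ge0$, $\nabla u_j=\one_{\om_j}\nabla u$, $\|\nabla u_j\|_2^2=e_j-e_{j-1}$, and $u=T_{t_j}u$ on $\om_j$. Hence, by \eqref{mu},
\[
\LL(u,u_j)\ge\lambda(e_j-e_{j-1})-\|\beta\one_{\om_j}T_{t_j}u\|_2\|\nabla u_j\|_2\ge\tfrac\lambda2(e_j-2e_{j-1}).
\]
Multiply by $2^{-j}$ and sum. The right side telescopes, and $\phi=\sum_{j=1}^N2^{-j}u_j$ satisfies
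\begin{equation}\label{key}
\lambda\|\nabla T_ku\|_2^2\le2^{N+1}\LL(u,\phi),\qquad u\phi\ge0,\quad|\phi|\le|T_ku|,\quad|\nabla\phi|\le|\nabla u| .
\end{equation}

With $k=\infty$, this gives $\|\nabla u\|_2\le K\|Lu\|_*$. The same bound holds when $b$ is replaced by $s\beta-c$, $0\le s\le1$, and for $s=0$ the form is coercive. By the Lax--Milgram theorem and the method of continuity, $L$ is invertible.

Suppose $Lu\ge0$, and apply \eqref{key} to $u^-$ with $k=\infty$. The resulting $\phi\ge0$ vanishes on $\{u\ge0\}$, so $\LL(u^-,\phi)=-\LL(u,\phi)\le0$ and $u^-=0$. This proves (i) and (ii) for $L$, and they follow for $L^t$ by duality. Finally, (iii) is \eqref{key}, because $\int f\phi\le k\|f\|_1$.
\end{proof}

\begin{remark}
The same proof works if $V=|\beta|^2\in\mathcal K'(\om)$. Indeed, \eqref{fb} gives $[\beta\one_E]^2\le C_n\big(\vartheta(V,r)+r^{2-n}\int_EV\big)$. If $C_n\vartheta(V,r)\le\lambda^2/8$, we may therefore take $N\le1+8C_n\lambda^{-2}r^{2-n}\|V\|_1$. Case (K), with $K$ depending only on the data, is proved in Section \ref{s:kato}. Until then we use (L) or (K) only through Proposition \ref{basic} and the bound $[\beta]\le C$.
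\end{remark}

\subsection{Estimates away from the pole}
Fix $y\in\om$, and write $B_r=B_r(y)$ and $f_\rho=|B_\rho|^{-1}\one_{B_\rho\cap\om}$.

\begin{lemma}\label{ext}
Let $w\ge0$ and $I\ge1$. Suppose that
\begin{equation}\label{trunc}
T_kw\in Y\quad\text{and}\quad\lambda\|\nabla T_kw\|_2^2\le Ik\qquad\text{for all }k>0 .
\end{equation}
Then, for all $t>0$,
\begin{equation}\label{weak}
|\{w>t\}|\le C(I/t)^{\frac n{n-2}},\qquad|\{|\nabla w|>t\}|\le C(I/t)^{\frac n{n-1}} .
\end{equation}
If moreover $w\in Y$, and $Mw\le f_\rho$ or $M^tw\le f_\rho$ for some $\rho>0$, then
\begin{equation}\label{out}
\|w\|_{Y^{1,2}(\om\setminus B_r)}\le C_1Ir^{1-n/2}\qquad\text{for all }r>0,
\end{equation}
where $C_1$ depends only on the data.
\end{lemma}

\begin{proof}
The first bound in \eqref{weak} is Sobolev's inequality for $T_tw$. For the second, use $|\{|\nabla w|>t\}|\le|\{w>k\}|+t^{-2}\|\nabla T_kw\|_2^2$ with $k=I(t/I)^{\frac{n-2}{n-1}}$.

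We prove \eqref{out} for $M$; the proof for $M^t$ is identical. First note that
\begin{equation}\label{sub}
0\le z\in Y,\quad Mz\le F\in Y^*\quad\Longrightarrow\quad\|\nabla z\|_2\le C\|F\|_* .
\end{equation}
Indeed, $z\le M^{-1}F$ by Proposition \ref{basic}, so $\|\beta z\|_2\le C\|F\|_*$, and we apply \eqref{gard} to $\MM$. Since $\|f_\rho\|_*\le C\rho^{1-n/2}$, this settles the case $r\le2\rho$.

Let $r>2\rho$. Replacing $w$ by $r^{n-2}w(y+r\,\cdot)$ changes neither $I$ nor the data, so we may assume $r=1$. Take a cutoff $0\le\zeta\le1$ that equals $0$ on $B_{1/2}$ and $1$ outside $B_1$. Put $\eta=\zeta^n$ and
\[
X=\|\zeta^{n-1}w\|_{L^2(B_1)}+\|\zeta^{n-1}\nabla w\|_{L^{2_*}(B_1)}<\infty .
\]
As $\eta f_\rho=0$, we have $M(\eta w)\le R_\eta(w,\cdot)$. So \eqref{sub} and \eqref{comm} give $\|\nabla(\eta w)\|_2\le CX$, and hence
\[
\|\eta w\|_{2^*}+\|\eta\nabla w\|_2\le CX .
\]
Now write $\zeta^{n-1}a=(\eta a)^{1-1/n}a^{1/n}$ for $a=w$ and for $a=|\nabla w|$. Since $(1-\frac1n)\frac1{2^*}+\frac1n\le\frac12$ and $(1-\frac1n)\frac12+\frac1n\le\frac1{2_*}$, H\"older's inequality on $B_1$ yields
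\[
X\le CX^{1-1/n}\|w\|_{W^{1,1}(B_1)}^{1/n}.
\]
By \eqref{weak}, $\|w\|_{W^{1,1}(B_1)}\le CI$. Thus $X\le CI$, which proves \eqref{out}.
\end{proof}

\subsection{Truncations for the adjoint operator}

\begin{lemma}\label{adj}
If $D<\infty$, then $v=(L^t)^{-1}f_\rho$ satisfies \eqref{trunc} with $I$ depending only on the data and $D$.
\end{lemma}

\begin{proof}
We have $v\ge0$, so $M^tv\le f_\rho$. For $0<k\le\infty$, set
\[
I(k)=1+\int_{\{v>k\}}|\beta||\nabla v| .
\]
This is finite because $\beta v\in L^2$, and $I(\infty)=1$. Let $0<k<\infty$ and $w=(v-k)^+$. Since $M^t$ annihilates constants, Lemma \ref{plus} gives $M^tw\le f_\rho$. Testing with $T_hw$, we get
\begin{equation}\label{Ik}
\lambda\|\nabla T_hw\|_2^2\le hI(k)\qquad\text{for all }h>0 .
\end{equation}
So Lemma \ref{ext} gives $\|\nabla w\|_{L^2(U_j)}\le C_1I(k)2^{j(1-n/2)}$. By the Cauchy--Schwarz inequality on each $U_j$, for $k\le k'\le\infty$,
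\begin{equation}\label{step}
I(k)-I(k')=\int_{\{k<v<k'\}}|\beta||\nabla w|\le C_1\,\nu_y(\{k<v<k'\})\,I(k).
\end{equation}

For disjoint sets $E_i$, Minkowski's inequality gives $(\sum_i\nu_y(E_i)^2)^{1/2}\le\nu_y(\om)\le D$. Hence Lemma \ref{split} applies to $\sigma=\nu_y$, with $\ve=1/(2C_1)$ and $N=\lfloor(2C_1D)^2\rfloor+1$. Let $t_j$ be the levels for $v$, and put $k_j=\max(t_j,k)$. By \eqref{step}, $I(k_{j-1})\le2I(k_j)$. Therefore $I(k)\le2^N$ for every $k>0$, and we let $k\to0$ in \eqref{Ik}.
\end{proof}

\section{Green's functions in unbounded domains}\label{s:green}

\begin{theorem}\label{main}
Let $L$ satisfy the assumptions of the introduction. There is a measurable function $G\ge0$ on $\om\times\om$ with the following properties, where $y\in\om$ is arbitrary and $\eta_y\in C_c^\infty(\R^n)$ is any function equal to $1$ near $y$.
\begin{enumerate}
\item $G(\cdot,y)\in Y^{1,2}(\om\setminus B_r(y))$ for all $r>0$, and it vanishes on $\partial\om$ in the sense that $(1-\eta_y)G(\cdot,y)\in Y$.
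\item If $f\in L^{n/2,1}(\om)$ and $g\in L^{n,1}(\om;\R^n)$, then
\begin{equation}\label{rep}
u(y)=\int_\om G(x,y)f(x)\,dx+\int_\om\nabla_xG(x,y)\cdot g(x)\,dx
\end{equation}
solves $L^tu=f-\divv g$ in $\om$, satisfies $\eta u\in Y$ for all $\eta\in C_c^\infty(\R^n)$, and obeys $\sup|u|\le C(\|f\|_{L^{n/2,1}}+\|g\|_{L^{n,1}})$. If also $f\in L^{2_*}$ and $g\in L^2$, which is automatic when $|\om|<\infty$, then $u\in Y$.
\item If $\widehat G$ also has property {\rm(2)}, then $\widehat G(\cdot,y)=G(\cdot,y)$ a.e., for a.e.\ $y$.
\item $G(\cdot,y)\in W^{1,1}_{\rm loc}(\om)$, and $\LL(G(\cdot,y),(1-\eta_y)\varphi)=0$ for all $\varphi\in C_c^\infty(\om)$.
\end{enumerate}
For all $y\in\om$ and $r,t>0$, with $C_p$ depending on the data and $p$,
\begin{align}
\|G(\cdot,y)\|_{Y^{1,2}(\om\setminus B_r(y))}&\le Cr^{1-\frac n2},\label{g1}\\
\|G(\cdot,y)\|_{L^p(B_r(y))}&\le C_pr^{2-n+\frac np},\qquad1\le p<\tfrac n{n-2},\label{g2}\\
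\|\nabla G(\cdot,y)\|_{L^p(B_r(y))}&\le C_pr^{1-n+\frac np},\qquad1\le p<\tfrac n{n-1},\label{g3}\\
|\{G(\cdot,y)>t\}|\le Ct^{-\frac n{n-2}},&\qquad|\{|\nabla G(\cdot,y)|>t\}|\le Ct^{-\frac n{n-1}}.\label{g4}
\end{align}

Suppose in addition that $D<\infty$, and let the constants depend also on $D$. Then $L^t$ has a Green's function $G^t\ge0$ satisfying the analogues of {\rm(1)--(4)} and \eqref{g1}--\eqref{g4}. Moreover,
\begin{gather}
G(x,y)+G^t(x,y)\le C|x-y|^{2-n}\qquad\text{for all }x\ne y,\label{g5}\\
G^t(x,y)=G(y,x)\qquad\text{for a.e. }(x,y),\label{g6}
\end{gather}
and the function \eqref{rep} is given, for all $x\in\om$, by
\begin{equation}\label{g7}
u(x)=\int_\om G^t(x,y)f(y)\,dy+\int_\om\nabla_yG^t(x,y)\cdot g(y)\,dy .
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
By Lemma \ref{dini}, the second part applies under the Carleson--Dini hypothesis of \cite{Mo}, with constants depending on the data and $C_0$. It also applies when $\beta\in L^{n,1}$, as in \cite{Sak}.

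Our statement qualifies that of \cite{Mo} in two places, and both changes are necessary. First, $u\in Y$ is asserted there for all $f\in L^{n/2,1}$ and $g\in L^{n,1}$. This can fail when $|\om|=\infty$. For $L=-\Delta$ in $\R^n$, $f=(1+|x|)^{-(n+2)/2}$ and $g=0$, we have $u\ge C^{-1}(1+|x|)^{1-n/2}$, so $u\notin L^{2^*}$. Second, uniqueness can only hold for a.e.\ pole, since setting $G(\cdot,y)=0$ for a single $y$ preserves all of (1), (2) and (4).
\end{remark}

\begin{proof}
\emph{Construction.} Fix $y$ and let $G_\rho=G_\rho(\cdot,y)=L^{-1}f_\rho$. By Proposition \ref{basic}, $G_\rho\ge0$ and \eqref{trunc} holds with $I=K$. Also $MG_\rho\le f_\rho$. So Lemma \ref{ext} gives \eqref{g1} and \eqref{g4} for $G_\rho$, uniformly in $\rho$. Integrating the distribution functions gives \eqref{g2} and \eqref{g3}.

Fix $p\in(1,\frac n{n-1})$. Along some sequence $\rho\to0$, the functions $G_\rho$ converge weakly in $W^{1,p}_{\rm loc}(\R^n)$ and a.e.\ to a function $G(\cdot,y)\ge0$. The functions $T_kG_\rho$ and $(1-\eta_y)G_\rho$ are bounded in $Y$, so they converge weakly in $Y$ to $T_kG(\cdot,y)$ and $(1-\eta_y)G(\cdot,y)$. This gives (1), (4) and \eqref{g1}. It also gives \eqref{trunc} for $G(\cdot,y)$, and hence \eqref{g2}--\eqref{g4}.

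\emph{Representation.} The bound on $\sup|u|$ follows from \eqref{g4} and H\"older's inequality in Lorentz spaces. Let first $f,g$ be bounded with bounded support, and put $\tilde u=(L^t)^{-1}(f-\divv g)$. Then
\[
\fint_{B_\rho(y)}\tilde u=\LL(G_\rho,\tilde u)=\int G_\rho f+\nabla G_\rho\cdot g .
\]
Letting $\rho\to0$ along the sequence, we get $u=\tilde u$ at every Lebesgue point of $\tilde u$.

For general $f,g$, let $f_j=f\one_{\{|f|+|x|\le j\}}$ and $g_j=g\one_{\{|g|+|x|\le j\}}$. These converge to $f$ in $L^{n/2,1}$ and to $g$ in $L^{n,1}$, so the corresponding $u_j$ converge uniformly to $u$. Let $\eta\in C_c^\infty(\R^n)$, and test the equation of $w=u_i-u_j$ with $\eta^2w$. Using \eqref{mu} and $\beta\in L^2_{\rm loc}(\R^n)$, we get
\[
\|\nabla(\eta w)\|_2\le C_\eta\big(\|w\|_\infty+\|f_i-f_j\|_{L^{n/2,1}}+\|g_i-g_j\|_{L^{n,1}}\big).
\]
Thus $\eta u_j\to\eta u$ in $Y$, and $u$ solves the equation. If $f\in L^{2_*}$ and $g\in L^2$, then $u_j$ converges in $Y$ by Proposition \ref{basic}. This proves (2).

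By (2), the average $\fint_{B_{1/j}(x)}G(\cdot,y)$ is measurable in $y$, and it is continuous in $x$. We fix the representative $G(x,y)$ to be the upper limit of these averages as $j\to\infty$. Then $G$ is jointly measurable.

\emph{Uniqueness.} For $f\in C_c^\infty(\om)$, both $\int G(x,y)f(x)\,dx$ and $\int\widehat G(x,y)f(x)\,dx$ equal $(L^t)^{-1}f(y)$ for a.e.\ $y$. Letting $f$ run over a countable dense set gives (3).

\emph{The adjoint.} From now on $D<\infty$. By Lemma \ref{adj}, the functions $G^t_\rho(\cdot,y)=(L^t)^{-1}f_\rho$ satisfy \eqref{trunc} uniformly in $\rho$ and $y$. The preceding steps therefore apply with $L$ and $L^t$ exchanged, and they produce $G^t$.

\emph{Pointwise bound.} Let $r=|x-y|>0$ and $\rho,s<r/8$, and put $u=G_\rho(\cdot,y)$ and $v=G^t_s(\cdot,x)$. Take a cutoff $\eta$ equal to $1$ on $B_{r/4}(x)$ and supported in $B_{r/2}(x)$. Take a cutoff $\chi$ equal to $0$ on $B_{r/8}(x)$ and to $1$ outside $B_{r/5}(x)$. We choose them so that $\|\nabla\eta\|_n+\|\nabla\chi\|_n\le C$. Then $\LL(u,\eta v)=0$, and
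\[
\fint_{B_\rho(y)}v=\LL(u,v)=\fint_{B_s(x)}u=\LL(\eta u,v)=R_\eta(u,v)=R_\eta(u,\chi v).
\]
By \eqref{comm}, H\"older's inequality and \eqref{out}, the right side is at most
\[
C\|u\|_{Y^{1,2}(\om\setminus B_{r/2}(y))}\|v\|_{Y^{1,2}(\om\setminus B_{r/8}(x))}\le Cr^{2-n}.
\]
Letting $\rho\to0$ and then $s\to0$ gives \eqref{g5} for $G$. The opposite order gives it for $G^t$.

\emph{Symmetry.} For $f,h\in C_c^\infty(\om)$, property (2) for $G$ and $G^t$ gives
\[
\iint G(y,x)f(y)h(x)=\int h\,(L^t)^{-1}f=\int f\,L^{-1}h=\iint G^t(x,y)h(x)f(y).
\]
This is \eqref{g6}. So for a.e.\ $y$, the function $x\mapsto G(y,x)$ is a representative of $G^t(\cdot,y)$, and for these $y$ we adopt it. This preserves all the stated properties, and \eqref{g7} becomes \eqref{rep}.
\end{proof}

\section{The constants in the Stummel--Kato case}\label{s:kato}

It remains to prove Proposition \ref{basic} in case (K). Put $V=|\beta|^2$. In this section, $C$ depends only on $n,\lambda,\Lambda$ and $\vartheta(V)$.

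\subsection{Reduction to bounded drifts}
We may assume that $\beta$ is bounded with bounded support. To see this, let $\beta_j=\beta\one_{\{|\beta|+|x|\le j\}}$, and let $L_j$ be $L$ with $b$ replaced by $\beta_j-c$. For each $u\in Y$ we have $\|Lu-L_ju\|_*\le\|(\beta-\beta_j)u\|_2\to0$. So a uniform bound $\|\nabla u\|_2\le K\|L_ju\|_*$ passes to $L$, and the method of continuity gives (i). Then $L_j^{-1}F\to L^{-1}F$ in $Y$ for each $F\in Y^*$, which gives (ii) and (iii).

For such $\beta$, condition (L) holds and $D<\infty$. Sections \ref{s:dir} and \ref{s:green} therefore apply, and we may use their qualitative conclusions. Extend $A$ by $\lambda\,{\rm Id}$ outside $\om$, and consider on $\R^n$ the operators
\[
P_0=-\divv(A^T\nabla),\qquad P=P_0+\beta\cdot\nabla .
\]
Theorem \ref{main} with zero drift gives $0\le P_0^{-1}V\le C$.

We use two classical facts \cite[Theorems 8.1, 8.17 and 8.22]{GT}. Since $\beta$ is bounded, weak solutions of $Ph=0$ are continuous and satisfy the weak maximum principle in bounded domains. If $P_0z\le0$ in $B_{3r}$, then $\sup_{B_{2r}}z\le C(n,\lambda,\Lambda)(\fint_{B_{3r}}(z^+)^2)^{1/2}$.

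\subsection{Two logarithmic estimates}

\begin{lemma}\label{bdd}
$P^{-1}V\le C$.
\end{lemma}

\begin{proof}
By Theorem \ref{main}(2), $u=P^{-1}V\ge0$ has a finite supremum $S$. Let $z=\log\frac{S+1}{S+1-u}\in Y_0^{1,2}(\R^n)$. Testing $Pu=V$ with $\phi/(S+1-u)$, where $\phi\ge0$, gives
\[
P_0z\le V+|\beta||\nabla z|-\lambda|\nabla z|^2\le CV .
\]
Hence $z\le CP_0^{-1}V\le C$, that is, $\log(S+1)\le C$.
\end{proof}

\begin{lemma}\label{harnack}
If $h\ge0$ and $Ph=0$ in a ball $B_{9r}$, then $\sup_{B_{r/2}}h\le C\inf_{B_{r/2}}h$.
\end{lemma}

\begin{proof}
We first prove a growth lemma. There is $\gamma>0$, depending only on the data, such that for every positive solution $h$ in a ball $B_{4s}$ and every $a>0$,
\begin{equation}\label{growth}
|\{h\ge a\}\cap B_s|\ge\tfrac12|B_s|\quad\Longrightarrow\quad h\ge2^{-\gamma}a\ \text{ in }B_{2s}.
\end{equation}
Indeed, testing with $\phi/h$ shows that $z=\log(a/h)$ satisfies $P_0z+\frac\lambda2|\nabla z|^2\le V/(2\lambda)$. Testing this with the square of a cutoff gives $\int_{B_{3s}}|\nabla z|^2\le Cs^{n-2}$. Since $z^+$ vanishes on half of $B_s$, Poincar\'e's inequality gives $\fint_{B_{3s}}(z^+)^2\le C$. The local bound for the $P_0$-subsolution $z-P_0^{-1}V/(2\lambda)$ now yields $z\le C$ in $B_{2s}$.

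To prove the lemma, we may assume that $r=1$, that the ball is centered at $0$, and that $h>0$. Let $x_0$ maximize $(1-|x|)^\gamma h(x)$ over $\overline{B_1}$, and put $\delta=1-|x_0|$ and $a=h(x_0)$. Fix $\ve\in(0,\frac14)$ so small that $\tau:=(1-4\ve)^{-\gamma}-1<2^{-\gamma-1}$. Then $h<(1+\tau)a$ in $B_{4\ve\delta}(x_0)$.

If $h\le a/2$ on half of $B_{\ve\delta}(x_0)$, then \eqref{growth} for $(1+\tau)a-h$, evaluated at $x_0$, gives $\tau\ge2^{-\gamma-1}$, which is false. So $h\ge a/2$ on half of that ball. Apply \eqref{growth} around $x_0$ with $s=2^i\ve\delta$ for $i=0,\dots,l$, where $1\le2^l\ve\delta<2$. We obtain, in $B_1$,
\[
h\ge2^{-(l+1)\gamma}a/2\ge C^{-1}\delta^\gamma a\ge C^{-1}\sup_{B_{1/2}}h .\qedhere
\]
\end{proof}

\subsection{Comparison with a coercive operator}

\begin{lemma}\label{coer}
If $0\le f\in L^{2_*}(\R^n)$, then $P^{-1}f\le C(P+V/\lambda)^{-1}f$.
\end{lemma}

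\begin{proof}
Let $\Gamma$ be the Green's function of $P$, that is, $G^t$ for the operator $M$ on $\R^n$. We take $\Gamma(\cdot,x)$ continuous away from $x$; it tends to $0$ at infinity by \eqref{g5}. By \eqref{g7} and monotone convergence, $P^{-1}f(y)=\int\Gamma(y,x)f(x)\,dx$ a.e. By Lemma \ref{harnack}, the values of $\Gamma(\cdot,x)$ on any annulus $\{r\le|\cdot-x|\le3r\}$ are comparable. We claim that, for distinct $x,y,z$,
\begin{equation}\label{3g}
\Gamma(y,z)\Gamma(z,x)\le C\,\Gamma(y,x)\big(\Gamma(y,z)+\Gamma(x,z)\big).
\end{equation}

If $|z-x|\ge|y-x|/2$, the maximum principle outside $B_{|y-x|/2}(x)$ gives $\Gamma(z,x)\le C\Gamma(y,x)$. Otherwise, let $r=|z-x|$. For $\xi\in\partial B_{2r}(x)$ we have $\Gamma(\xi,z)\le C\Gamma(x,z)$ and $\Gamma(z,x)\le C\Gamma(\xi,x)$, and so
\[
\Gamma(\xi,z)\Gamma(z,x)\le C\,\Gamma(x,z)\Gamma(\xi,x).
\]
By the maximum principle this persists for $\xi$ outside $B_{2r}(x)$, in particular for $\xi=y$. This proves \eqref{3g}. Multiplying it by $V(z)f(x)$, integrating, and using Lemma \ref{bdd}, we get
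\begin{equation}\label{iter}
P^{-1}(VP^{-1}f)\le CP^{-1}f .
\end{equation}

For $t\ge0$, the operator $Q_t=(P+tV)^{-1}$ exists and preserves positivity, by Proposition \ref{basic} with $(b,c,d)=(\beta,0,-tV)$. Fix $0\le g\in C_c^\infty(\R^n)$ and let $\psi(t)=\int g\,Q_tf$. Then
\[
(-1)^k\psi^{(k)}(t)=k!\int g\,(Q_tV)^kQ_tf\ge0\qquad\text{for all }k\ge0,\ t\ge0 .
\]
By Bernstein's theorem \cite[Chapter IV]{Wi}, a function with this sign property is the Laplace transform of a positive measure on $[0,\infty)$. So $\psi$ is log-convex, unless it vanishes identically. By \eqref{iter}, $\psi'(0)\ge-C\psi(0)$. Hence $\psi(1/\lambda)\ge e^{-C/\lambda}\psi(0)$, and $g$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{basic} in case {\rm(K)}]
We already know that $L$ is invertible and that (ii) holds. For $0\le f\in L^{2_*}(\om)$, we claim that
\begin{equation}\label{dom}
0\le(L^t)^{-1}f\le P^{-1}f .
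\end{equation}
Indeed, $v=(L^t)^{-1}f-P^{-1}f$ satisfies $M^tv\le0$ in $\om$, and $v^+\in Y$. Lemma \ref{plus} and (ii) give $v^+=0$.

To prove (iii), let $u=L^{-1}f$. By \eqref{dom} and Lemma \ref{bdd}, $\int Vu=\int f\,(L^t)^{-1}V\le C\|f\|_1$. Testing with $T_ku$ gives
\[
\lambda\|\nabla T_ku\|_2^2\le k\|f\|_1+\Big(k\int Vu\Big)^{1/2}\|\nabla T_ku\|_2 ,
\]
and (iii) follows.

To prove (i), let $u\in Y$ and $z=(L^t)^{-1}(Vu)$. The functionals $Vu$ and $V|u|$ on $Y_0^{1,2}(\R^n)$ have norm at most $[\beta]\|\beta u\|_2$. By Young's inequality, $P+V/\lambda$ is coercive with constant $\lambda/2$. By \eqref{dom} and Lemma \ref{coer}, $|z|\le C(P+V/\lambda)^{-1}(V|u|)$, so $\|\beta z\|_2\le C\|\beta u\|_2$. Then \eqref{gard} gives $\|\nabla z\|_2\le C\|\beta u\|_2$. Therefore
\[
\|\beta u\|_2^2=\LL(u,z)\le C\|Lu\|_*\|\beta u\|_2 ,
\]
and a last use of \eqref{gard} gives $\|\nabla u\|_2\le C\|Lu\|_*$. The bound for $L^t$ follows by duality.
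\end{proof}

\end{document}
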